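\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{enumerate,geometry,hyperref}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\X}{\bm{X}}
\newcommand{\Sz}{\mathcal{S}_0}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of the sharp-interface limit for a diffuse-interface Landau-de Gennes model of nematic droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu, Shi, Han, Zhang, Majumdar and Zhang proved that limits of minimizers of a diffuse-interface Landau-de Gennes energy minimize a sharp-interface energy with an anisotropic surface term. We give a short, self-contained proof of their theorem. Both the lower and the upper bound follow from one integration by parts. The recovery sequence is given by a closed formula that meets the boundary condition and the volume constraint exactly. The proof needs no eikonal equation, coarea formula or compactness of measures. It also shows that the continuity and uniform boundedness assumptions on the $\Q$-tensors can be dropped.
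\end{abstract}

\section{Introduction}

The molecules of a nematic liquid crystal tend to align along common local directions \cite{deGennes}. When a nematic droplet is surrounded by an isotropic liquid, this alignment competes with surface tension, and the shape of the droplet becomes one of the unknowns. Wu, Shi, Han, Zhang, Majumdar and Zhang \cite{Wu} model such a droplet by coupling the Landau-de Gennes (LdG) tensor $\Q$ to a phase field $\phi$, whose transition layer has width of order $\ve$. Their main result \cite[Theorem 7]{Wu} identifies the variational problem solved by limits of minimizers as $\ve\to0$.

Limits of this type go back to Modica and Mortola \cite{MM}, Modica \cite{Modica} and Sternberg \cite{Sternberg}. Anisotropic and inhomogeneous gradient energies were treated by Bouchitt\'e \cite{Bouchitte} and by Owen and Sternberg \cite{OS}. For these energies the width of the layer has to be adapted to the position and the normal of the interface. A direct construction for polygonal interfaces, with a truncated profile and the coarea formula, can be found in \cite{Bogosel}. For liquid crystal droplets, Lin and Wang \cite{LW} study a sharp-interface limit of the Ericksen model. Guan, Wang and Zhang \cite{GWZ} recently analysed a modified LdG model with two vanishing length scales, using $SBV$ compactness, transition measures and tubular coordinates.

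In the model of \cite{Wu} the anisotropy depends on the unknown $\Q$. The lower bound is obtained there from compactness and lower semicontinuity for pairs of Radon measures. The upper bound takes most of the work. One solves an anisotropic eikonal equation by characteristics, studies the level sets of the solution, composes it with a regularized and truncated profile, and applies the coarea formula. A diagonal argument then removes a smoothing of the coefficients.

We replace both arguments by a comparison of the interfacial energy density with an expression $2\X\cdot\nabla\Phi(\phi)$, where $\X$ is a vector field and $\Phi$ is the usual primitive of the square root of the double-well potential. The divergence theorem gives the limit of the integral of this expression. For the upper bound we use the phase field
\begin{equation}\label{intro-phi}
\phi_\ve=\frac{f^{1/\ve}}{f^{1/\ve}+t_\ve^{1/\ve}},
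\end{equation}
where $f\ge0$ is an explicit compactly supported function whose level set $\{f=1\}$ is the interface, and the number $t_\ve$ fixes the volume. The comparison then reduces to the sign of one continuous function on the interface. In particular, the eikonal equation is needed only on the interface itself, where it is just a normalization of $\nabla f$.

Several ingredients are borrowed. The function $\Phi$ and the inequality behind the lower bound are those of \cite{MM,Modica}. Testing against vector fields and moving the derivative onto $\Q$ both occur in \cite{Wu}, and our lower bound is a condensed form of that argument. Formula \eqref{intro-phi} is the classical $\tanh$ profile in the variable $\log f$, and the choice of $t_\ve$ is a version of Modica's shift of the profile \cite{Modica}. The difference between the energy and $\int2\X\cdot\nabla\Phi(\phi)$ is an anisotropic analogue of the relative entropy of Fischer, Laux and Simon \cite{FLS}. Our contribution is the combination of \eqref{intro-phi} with this comparison, which gives the upper bound without any integration across the layer.

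Section \ref{sec-model} recalls the model. Section \ref{sec-sil} states and proves the theorem, and Section \ref{sec-con} discusses its scope. Apart from basic integration theory, we use only standard facts on $H^1$ (the chain rule, the embedding and trace theorems and the divergence theorem \cite{Evans}) and the regularity of the distance to a $C^2$ surface \cite{GT}.

\section{Diffuse-interface Landau-de Gennes model}\label{sec-model}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $0<V_0<|\Omega|$, and let $\Sz$ be the space of symmetric traceless $3\times3$ matrices. The admissible space is
\[
\mathscr A=\Big\{(\Q,\phi)\in H_0^1(\Omega;\Sz)\times H_0^1(\Omega):\ \int_\Omega\phi\dd x=V_0\Big\}.
\]
We fix positive constants $\lambda,\omega_p,\omega_a,\omega_v$ and write the nondimensional energy of \cite{Wu} in two parts,
\begin{equation}\label{E-eps}
E_\ve[\Q,\phi]=G[\Q,\phi]+\omega_p\lambda\,J_\ve[\Q,\phi].
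\end{equation}

\paragraph{(a) LdG and void energies}
The first part does not depend on $\ve$:
\[
G[\Q,\phi]=\int_\Omega\Big[\frac12|\nabla\Q|^2+\lambda^2\bar F_b(\Q)+\frac{\omega_v\lambda^2}{2}(1-\phi)^2|\Q|^2\Big]\dd x.
\]
Here $\bar F_b(\Q)=\frac{A}{2C}\tr\Q^2-\frac{B}{3C}\tr\Q^3+\frac14(\tr\Q^2)^2$ with $A<0$ and $B,C>0$. This quartic polynomial is bounded below on $\Sz$.

\paragraph{(b) Mixing and anchoring energies}
Put $W(s)=s^2(1-s)^2$ and $s_+=(B+\sqrt{B^2-24AC})/(4C)$. Define the $6\times3$ matrix
\[
\M_\Q=\begin{bmatrix}\I\\[2pt] \sqrt{\omega_a/\omega_p}\,\big(\Q+\frac{s_+}{3}\I\big)\end{bmatrix},
\qquad\text{so that}\qquad
|\M_\Q\xi|^2=|\xi|^2+\frac{\omega_a}{\omega_p}\Big|\Big(\Q+\frac{s_+}{3}\I\Big)\xi\Big|^2.
\]
The second part of \eqref{E-eps} is
\[
J_\ve[\Q,\phi]=\int_\Omega\big[\ve|\M_\Q\nabla\phi|^2+\ve^{-1}W(\phi)\big]\dd x.
\]
We shall use that $\M_\Q$ is affine in $\Q$ and that $|\M_\Q\xi|\ge|\xi|$.

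\section{Sharp-interface limit}\label{sec-sil}

Let $\mathscr D$ be the class of open sets $D$ with $C^2$ boundary, $\overline D\subset\Omega$ and $|D|=V_0$. We write $I_D$ for the indicator function of $D$ and $\bm\nu$ for the \emph{inner} unit normal of $\pt D$. For $\Q\in H_0^1(\Omega;\Sz)$ and $D\in\mathscr D$, the sharp-interface energy is
\begin{equation}\label{E-0}
E_0[\Q,D]=G[\Q,I_D]+\omega_p\lambda\,J_0[\Q,D],\qquad
J_0[\Q,D]=\frac13\int_{\pt D}|\M_\Q\bm\nu|\dd S.
\end{equation}
On $\pt D$ the tensor $\Q$ is understood as a trace, which is the ordinary restriction when $\Q$ is continuous. All limits $\ve\to0$ are taken along an arbitrary fixed sequence.

\begin{theorem}\label{main}
Let $(\Q_\ve^*,\phi_\ve^*)$ minimize $E_\ve$ over $\mathscr A$. Suppose that, as $\ve\to0$,
\begin{enumerate}[\rm(i)]
\item $\Q_\ve^*\rightharpoonup\Q_0$ weakly in $H_0^1(\Omega;\Sz)$;
\item $\phi_\ve^*\to I_{D_0}$ in $L^1(\Omega)$ for some $D_0\in\mathscr D$.
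\end{enumerate}
Then $(\Q_0,D_0)$ minimizes $E_0$ over $H_0^1(\Omega;\Sz)\times\mathscr D$, and $E_\ve[\Q_\ve^*,\phi_\ve^*]\to E_0[\Q_0,D_0]$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 7]{Wu}. That statement also assumes that the $\Q_\ve^*$ are continuous and uniformly bounded and that $\Q_0$ is continuous, and it is restricted to continuous competitors and smooth regions. The elastic coefficient of $E_0$ is printed there as $L/2$. In nondimensional variables it is $1/2$, as in $E_\ve$, and the proof in \cite{Wu} uses the same LdG term in both energies.
\end{remark}

\subsection{Proof by \texorpdfstring{$\Gamma$}{Gamma}-convergence}

The theorem follows from a lower and an upper bound. It is enough to have the upper bound for smooth tensors.

\begin{proposition}\label{bounds}
Let $D\in\mathscr D$.
\begin{enumerate}[\rm(a)]
\item If $\Q_\ve\rightharpoonup\Q$ in $H_0^1(\Omega;\Sz)$, and $\phi_\ve\in H^1(\Omega)$ converges to $I_D$ in $L^1$, then
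\[\liminf_{\ve\to0}E_\ve[\Q_\ve,\phi_\ve]\ge E_0[\Q,D].\]
\item If $\Q\in C_c^\infty(\Omega;\Sz)$, then for small $\ve$ there are $\phi_\ve\in C_c^1(\Omega;[0,1])$ with $\int_\Omega\phi_\ve\dd x=V_0$, such that $\phi_\ve\to I_D$ in $L^1$ and
\[\limsup_{\ve\to0}E_\ve[\Q,\phi_\ve]\le E_0[\Q,D].\]
\end{enumerate}
\end{proposition}

Both parts rest on the next lemma. Define
\[
\Phi(s)=\int_0^s\max\{r(1-r),0\}\dd r,\qquad s\in\R.
\]
This function is $C^1$, bounded and Lipschitz, with $\Phi(0)=0$ and $\Phi(1)=\frac16$. Moreover $0\le\Phi'\le\sqrt W$ on $\R$, and $\Phi'(s)=s(1-s)$ on $[0,1]$.

\begin{lemma}\label{flux}
Let $D\in\mathscr D$. If $\phi_\ve\in H^1(\Omega)$ converges to $I_D$ in $L^1$, and $\X_\ve\rightharpoonup\X$ in $H_0^1(\Omega;\R^3)$, then
\[
\lim_{\ve\to0}\int_\Omega2\X_\ve\cdot\nabla\Phi(\phi_\ve)\dd x=\frac13\int_{\pt D}\X\cdot\bm\nu\dd S.
\]
\end{lemma}

\subsection{Detailed proof}

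\begin{proof}[Proof of Lemma \ref{flux}]
Since $\Phi$ is Lipschitz and bounded, $\Phi(\phi_\ve)\to\frac16I_D$ in $L^1$ and hence in $L^2$. Also $\dv\X_\ve\rightharpoonup\dv\X$ in $L^2$. Therefore
\[
\int_\Omega2\X_\ve\cdot\nabla\Phi(\phi_\ve)\dd x
=-2\int_\Omega\Phi(\phi_\ve)\dv\X_\ve\dd x
\longrightarrow-\frac13\int_D\dv\X\dd x
=\frac13\int_{\pt D}\X\cdot\bm\nu\dd S.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounds}(a)]
Pass to a subsequence along which $E_\ve[\Q_\ve,\phi_\ve]$ tends to its lower limit and, by Rellich's theorem, $(\Q_\ve,\phi_\ve)\to(\Q,I_D)$ a.e. Weak lower semicontinuity of the Dirichlet integral, together with Fatou's lemma for the other two terms of $G$, gives $\liminf G[\Q_\ve,\phi_\ve]\ge G[\Q,I_D]$.

Now fix $\bm g\in C_c^\infty(\Omega;\R^6)$ with $|\bm g|\le1$. Pointwise,
\[
\ve|\M_{\Q_\ve}\nabla\phi_\ve|^2+\ve^{-1}W(\phi_\ve)
\ge2\Phi'(\phi_\ve)\,|\M_{\Q_\ve}\nabla\phi_\ve|
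\ge2(\M_{\Q_\ve}^T\bm g)\cdot\nabla\Phi(\phi_\ve).
\]
Because $\M_\Q$ is affine in $\Q$, we have $\M_{\Q_\ve}^T\bm g\rightharpoonup\M_\Q^T\bm g$ in $H_0^1$. By Lemma \ref{flux},
\[
\liminf_{\ve\to0}J_\ve[\Q_\ve,\phi_\ve]\ge\frac13\int_{\pt D}\bm g\cdot\M_\Q\bm\nu\dd S.
\]
Letting $\bm g$ tend a.e.\ on $\pt D$ to the unit field $\M_\Q\bm\nu/|\M_\Q\bm\nu|$, we obtain $J_0[\Q,D]$ on the right by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounds}(b)]
Write $\M=\M_\Q$.

\medskip\noindent
\textbf{Step 1. A defining function and a vector field.}
Let $h$ be the Euclidean signed distance to $\pt D$, positive in $D$. For some $r\in(0,1)$, the set $U=\{|h|<r\}$ lies in $\Omega$, and $h$ is $C^2$ on $U$ with $|\nabla h|=1$; also $\nabla h=\bm\nu$ on $\pt D$ \cite[\S14.6]{GT}. Thus $b=|\M\nabla h|$ is $C^1$ on $U$ and $b\ge1$. Choose $\zeta\in C_c^\infty(U;[0,1])$ equal to $1$ near $\pt D$, and set
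\[
f=\zeta\Big(1+\frac hb\Big)+2(1-\zeta)I_D,\qquad \X=\zeta\,b\,\nabla h.
\]
Both are $C^1$ with compact support in $\Omega$. Since $|h/b|<1$ on $U$,
\begin{equation}\label{f-sign}
f>1\ \text{ in }D,\qquad f=1\ \text{ on }\pt D,\qquad 0\le f<1\ \text{ outside }\overline D.
\end{equation}
On $\pt D$ we have $\nabla f=\bm\nu/b$ and $\X=b\,\bm\nu$, so
\begin{equation}\label{on-surface}
|\M\nabla f|=1,\qquad \X\cdot\nabla f=1,\qquad \X\cdot\bm\nu=|\M\bm\nu|\qquad\text{on }\pt D.
\end{equation}

\medskip\noindent
\textbf{Step 2. The phase field.}
For $k=1/\ve>1$ and $t>0$, let
\[
\phi_{\ve,t}=\frac{f^k}{f^k+t^k}\in C_c^1(\Omega;[0,1]).
\]
As $\ve\to0$, this tends to $1$ where $f>t$ and to $0$ where $f<t$. Let $0<\delta<1$. By \eqref{f-sign}, the set $\{f\ge1+\delta\}$ is a compact subset of $D$, and $\{f>1-\delta\}$ is an open neighbourhood of $\overline D$. Hence
\[
\limsup_{\ve\to0}\int_\Omega\phi_{\ve,1+\delta}\dd x\le|\{f\ge1+\delta\}|<V_0<|\{f>1-\delta\}|\le\liminf_{\ve\to0}\int_\Omega\phi_{\ve,1-\delta}\dd x.
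\]
The integral of $\phi_{\ve,t}$ is continuous and strictly decreasing in $t$. So for small $\ve$ it equals $V_0$ at a unique $t=t_\ve$, and $t_\ve\to1$ because $\delta$ is arbitrary. Put $\phi_\ve=\phi_{\ve,t_\ve}$. Then $\phi_\ve\to I_D$ at every point outside $\pt D$. Dominated convergence gives $\phi_\ve\to I_D$ in $L^1$ and $G[\Q,\phi_\ve]\to G[\Q,I_D]$.

\medskip\noindent
\textbf{Step 3. The interfacial energy.}
Direct computation gives
\[
\nabla\phi_\ve=\ve^{-1}\rho_\ve\nabla f,\qquad \phi_\ve(1-\phi_\ve)=\rho_\ve f,
\qquad\text{where}\quad
\rho_\ve=\frac{f^{k-1}t_\ve^k}{(f^k+t_\ve^k)^2}.
\]
Consequently, for any fixed $\theta>1$,
\begin{equation}\label{identity}
\ve|\M\nabla\phi_\ve|^2+\ve^{-1}W(\phi_\ve)=2\theta\,\X\cdot\nabla\Phi(\phi_\ve)+\ve^{-1}\rho_\ve^2\,R,
\end{equation}
where $R=|\M\nabla f|^2+f^2-2\theta f\,\X\cdot\nabla f$ is continuous on $\overline\Omega$ and independent of $\ve$.

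By \eqref{on-surface}, $R=2-2\theta<0$ on $\pt D=\{f=1\}$. Thus $f$ is bounded away from $1$ on the compact set $K=\{x\in\overline\Omega:R(x)\ge0\}$. Since $t_\ve\to1$, there is $\sigma<1$ such that, for small $\ve$,
\[
\rho_\ve\le\frac1{t_\ve}\min\Big\{\frac f{t_\ve},\frac{t_\ve}f\Big\}^{k-1}\le2\sigma^{k-1}\qquad\text{on }K.
\]
The last term of \eqref{identity} therefore tends to zero uniformly on $K$, and it is nonpositive outside $K$. Integrating \eqref{identity} and using Lemma \ref{flux} and \eqref{on-surface}, we get
\[
\limsup_{\ve\to0}J_\ve[\Q,\phi_\ve]\le\frac\theta3\int_{\pt D}\X\cdot\bm\nu\dd S=\theta J_0[\Q,D].
\]
As $\phi_\ve$ does not depend on $\theta$, we may let $\theta\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D\in\mathscr D$ and $\Q\in C_c^\infty(\Omega;\Sz)$. With $\phi_\ve$ from Proposition \ref{bounds}(b), the pair $(\Q,\phi_\ve)$ lies in $\mathscr A$, so $E_\ve[\Q_\ve^*,\phi_\ve^*]\le E_\ve[\Q,\phi_\ve]$. The two parts of the proposition give
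\begin{equation}\label{chain}
E_0[\Q_0,D_0]\le\liminf_{\ve\to0}E_\ve[\Q_\ve^*,\phi_\ve^*]\le\limsup_{\ve\to0}E_\ve[\Q_\ve^*,\phi_\ve^*]\le E_0[\Q,D].
\end{equation}
The functional $E_0[\,\cdot\,,D]$ is continuous on $H_0^1(\Omega;\Sz)$, by the embedding $H_0^1\hookrightarrow L^4(\Omega)$ and the continuity of the trace $H_0^1\to L^1(\pt D)$. By density, \eqref{chain} holds for every $\Q\in H_0^1(\Omega;\Sz)$, which proves minimality. The choice $(\Q,D)=(\Q_0,D_0)$ gives the convergence of the energies.
\end{proof}

\begin{remark}
The upper bound in \cite[Proposition 9(b)]{Wu} is stated for a fixed continuous $\Q\in H_0^1$. This form is not needed above, but it follows from the same construction. All our phase fields are supported in $N=\overline D\cup\supp\zeta$, which does not depend on $\Q$. Choose $\Q_j\in C_c^\infty(\Omega;\Sz)$ converging to $\Q$ uniformly on $N$. Since $|\M_{\Q_j}\xi|\ge|\xi|$, we have $|\M_\Q\xi|\le(1+c_j)|\M_{\Q_j}\xi|$ on $N$, with $c_j\to0$. The fields $\phi_\ve^j$ built from $\Q_j$ therefore satisfy
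\[
\limsup_{\ve\to0}J_\ve[\Q,\phi_\ve^j]\le(1+c_j)^2J_0[\Q_j,D],\qquad
\lim_{\ve\to0}G[\Q,\phi_\ve^j]=G[\Q,I_D].
\]
As $J_0[\Q_j,D]\to J_0[\Q,D]$, a diagonal sequence has the required properties.
\end{remark}

\section{Conclusion and discussions}\label{sec-con}

We have derived the sharp-interface limit of \cite{Wu} from Lemma \ref{flux} and two pointwise comparisons. For the lower bound, the affine dependence of $\M_\Q$ on $\Q$ lets weak $H^1$ convergence pass through the integration by parts, so no $L^\infty$ bound is required. For the upper bound, the field \eqref{intro-phi} is admissible without truncation or gluing, and identity \eqref{identity} reduces the estimate of its energy to the relations \eqref{on-surface} on the interface.

As in \cite{Wu}, the regularity of the limiting droplet $D_0$ and its separation from $\pt\Omega$ are hypotheses, and we do not address when they hold. The closed formula for the recovery sequence uses the particular potential $W(s)=s^2(1-s)^2$ of the model. The lower bound uses weak $H^1$ convergence on all of $\Omega$, so it does not apply directly to the model of \cite{GWZ}, where the elastic energy degenerates outside the droplet.

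\end{document}
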